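\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\iy}{\infty}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Sharp well-posedness for the matrix Korteweg-de Vries equation}
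\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} The Cauchy problem is studied for the Korteweg-de Vries equation with values in Hermitian $m\times m$ matrices. On the line it is globally well-posed in $H^{-1}$. On the circle, for $m\ge2$, the optimal space is $H^{-1/2}$. Below it, down to $H^{-1}$, well-posedness holds only up to conjugation by a constant unitary matrix. As a consequence, the inverse scattering method is justified for every potential with a finite first moment.

\section{Introduction}

This paper deals with the Cauchy problem for the matrix Korteweg-de Vries (KdV) equation
\begin{equation}\label{kdv}
Q_t=-Q'''+3(Q^2)',\qquad Q(x,0)=Q^0(x),\qquad x\in\Omega,\ t\in\R.
\end{equation}
Here $Q=Q^*$ is an $m\times m$ matrix function, the prime denotes $\pa=\pa/\pa x$, and $\Omega$ is the line $\R$ or the circle $\T=\R/\mathbb Z$. Equation \eqref{kdv} is the isospectral flow of the matrix Sturm-Liouville equation
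\begin{equation}\label{SL}
-\psi''+Q\psi=\rho^2\psi .
\end{equation}
We determine the largest Sobolev spaces in which \eqref{kdv} is {\it globally well-posed}. This means that the solution map extends from smooth data to a continuous map $H^s\to C([-T,T];H^s)$ for every $T>0$.

For the {\it scalar} equation ($m=1$) the answer is known. Fourier restriction estimates give well-posedness for $s>-3/4$ on the line and for $s\ge-1/2$ on the circle \cite{Bou93,KPV96,CKSTT03}. Using integrability, T.~Kappeler and P.~Topalov \cite{KT06} reached $H^{-1}(\T)$, and R.~Killip and M.~Vi\c san \cite{KV19} reached $H^{-1}(\R)$. L.~Molinet \cite{Mol11,Mol12} showed that well-posedness fails for $s<-1$ in both settings.

The {\it matrix} equation goes back to P.~Lax \cite{Lax68}. Its integration is one of the main reasons for studying inverse scattering for \eqref{SL}; see \cite{WK74,CD77,Gon01}. N.~Bondarenko \cite{Bon17} characterized the scattering data of potentials with a finite first moment. She reduced the application to \eqref{kdv} to certain decay estimates for the evolved data, which were left to be checked. On the analytic side, the estimates of \cite{Bou93,KPV96,CKSTT03} apply entry by entry. They give local solutions of \eqref{kdv} for $s>-3/4$ on the line and for mean-zero data with $s\ge-1/2$ on the circle, and these solutions are global for $s\ge0$. We know of no result for the matrix equation below these exponents.

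We find the optimal exponents in both settings, and on the circle the answer differs from the scalar one.
\begin{itemize}
\item On the line, \eqref{kdv} is globally well-posed in $H^{-1}$ (Theorem~\ref{thm:main}). The proof is uniform in $m$ and also covers Hilbert-Schmidt operator values.
\item On the circle, \eqref{kdv} is globally well-posed in $H^{-1/2}$, and in $H^{-1}$ modulo conjugation by constant unitary matrices (Theorem~\ref{thm:main}).
\item For $m\ge2$, well-posedness on the circle fails for every $s<-1/2$. Arbitrarily small perturbations of a smooth mean-zero datum can rotate the solution by any prescribed unitary matrix (Theorem~\ref{thm:defect} and Corollary~\ref{cor:ill}).
\item For every potential with a finite first moment, the Gelfand-Levitan-Marchenko equation yields the solution of \eqref{kdv} for all $t$, with no further conditions (Theorem~\ref{thm:ist}).
\end{itemize}

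Our general scheme is the method of commuting flows of \cite{KV19}, with a priori bounds of the type found in \cite{BK15,KVZ18}. The Riccati variable was used in a similar way in \cite{BK15,KKL23}. The decisive step in \cite{KV19} is an evolution equation for the reciprocal of the diagonal Green's function, all terms of which make sense for $Q\in H^{-1}$. For matrices, this equation acquires commutators of the type $[Q,\pa^{-1}Q]$, which need half a derivative more, and Theorem~\ref{thm:defect} shows that this obstruction is real. We work instead with the polar decomposition of the Lax evolution of the Weyl solution. Its positive factor satisfies an equation without such commutators, related to the Schwarzian form of KdV \cite{Wei83}. Its unitary factor turns out to be almost independent of $x$. On the line this factor is fixed at infinity, while on the circle it is free to rotate. Scalar relatives of this rotation are the weak limits studied in \cite{Mol12} and the infinite momentum obstruction for the complex modified KdV equation \cite{Cha21}.

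Section~2 introduces the Weyl matrix, the conservation laws and the commuting flows. Section~3 contains the key estimate, which shows that these flows approximate \eqref{kdv}. In Section~4 we prove local smoothing on the line. In Section~5 we state and prove the main theorem, show its sharpness, and apply it to the inverse scattering method.

We use the following notation. For a matrix $A$, $|A|=(\tr A^*A)^{1/2}$, and $\|A\|_{op}$ is the operator norm. Scalars are identified with multiples of the unit matrix $I$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$. For $\ka\ge1$ put
$$
\|f\|_{s,\ka}^2=\int(\xi^2+4\ka^2)^s|\hat f(\xi)|^2\,d\xi,\qquad \|f\|_{H^s}=\|f\|_{s,1},
$$
with a sum over $\xi\in2\pi\mathbb Z$ on the circle, and let $H^\iy=\bigcap_kH^k$. Potentials are always Hermitian. For $s<0$, a bounded set $\cK\subset H^s$ is called {\it equicontinuous} if $\sup_{Q\in\cK}\|Q\|_{s,\ka}\to0$ as $\ka\to\iy$. Every convergent sequence is equicontinuous. We often use the embedding $L^1\subset H^{-1}$ and the inequalities
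\begin{equation}\label{interp}
\|f\|_2^2\le\|f\|_{H^{-1}}\|f\|_{H^1},\qquad \|f\|_\iy^2\le C\|f\|_2\|f\|_{H^1}.
\end{equation}

\section{Properties of the Weyl matrix}

{\bf 2.1. Smooth solutions.} Denote the right-hand side of \eqref{kdv} by $X(Q)$. Since $\tr f(Qf'+f'Q)=\tr Q(f^2)'$, the classical energy method \cite{BS75,Kat83} applies to \eqref{kdv} without change. For $Q^0\in H^\iy$ it gives a unique solution in $H^\iy$, which persists while its $H^2$ norm is bounded. Integration by parts shows that
$$
\int\tr Q^2,\qquad \mathcal H=\int\tr\Bigl(\frac12Q'^2+Q^3\Bigr),\qquad \int\tr\Bigl(\frac12Q''^2+5QQ'^2+\frac52Q^4\Bigr)
$$
are conserved. These integrals control the $H^2$ norm, so the solution is global. We denote it by $\Phi(t)Q^0$.

\medskip
{\bf 2.2. Riccati equation.} For $\ka\ge1$ let $\cB_\ka=\{Q\in H^{-1}\colon\|Q\|_{-1,\ka}<c_0\sqrt\ka\}$, where $c_0$ is a small absolute constant. These sets increase with $\ka$.

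\begin{lem}\label{lem:ric}
Let $Q\in\cB_\ka$.

(i) The equation $V'+2\ka V+V^2=Q$ has a unique solution $V_\ka$ with $\|V_\ka\|_2\le2c_0\sqrt\ka$. It is Hermitian, and
\begin{equation}\label{equiv}
\tfrac12\|Q\|_{-1,\ka}\le\|V_\ka\|_2\le2\|Q\|_{-1,\ka}.
\end{equation}

(ii) Put $M_\ka=\ka+V_\ka$. The operators $\cL^\pm_\ka f=\pm f'+M_\ka f+fM_\ka$ are isomorphisms $H^1\to L^2$, and $\ka\|f\|_2+\|f'\|_2\le C\|\cL_\ka^\pm f\|_2$.

(iii) Put $\ga_\ka=-\ka^{-1}(\cL_\ka^-)^{-1}V_\ka$. The maps $Q\mapsto V_\ka\in L^2$ and $Q\mapsto\ga_\ka\in H^1$ are Lipschitz on $\cB_\ka$. For integer $k\ge0$, they are smooth from $\cB_\ka\cap H^k$ to $H^{k+1}$ and $H^{k+2}$ respectively, and they take bounded sets to bounded sets.
\end{lem}

\begin{proof}
The operators $(2\ka\pm\pa)^{-1}$ are convolutions with kernels of $L^1$ norm $(2\ka)^{-1}$ and $L^2$ norm at most $C\ka^{-1/2}$. Moreover, $\|(2\ka+\pa)^{-1}Q\|_2=\|Q\|_{-1,\ka}$. Hence $V\mapsto(2\ka+\pa)^{-1}(Q-V^2)$ is a contraction of the ball $\|V\|_2\le2c_0\sqrt\ka$, and (i) follows.

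Since $\|f\|_\iy\le C\ka^{-1/2}(\ka\|f\|_2+\|f'\|_2)$, the term $V_\ka f+fV_\ka$ is a small perturbation of $2\ka f\pm f'$. This proves (ii), and the Lipschitz bounds follow from the same estimates. If $Q\in L^2$, the fixed point equation gives $V_\ka\in L^\iy$. Then the differential equations give the bounds in $H^{k+1}$ and $H^{k+2}$ by induction. Smoothness follows from (ii) and the implicit function theorem.
\end{proof}

The function $M_\ka$ is the {\it Weyl matrix} $\psi'\psi^{-1}$ of \eqref{SL} at $\rho=i\ka$, and $g_\ka=(2\ka)^{-1}+\ga_\ka$ is the diagonal of the Green's function. We only need the relations
\begin{equation}\label{Mg}
M_\ka'+M_\ka^2=Q+\ka^2,\qquad g_\ka'=M_\ka g_\ka+g_\ka M_\ka-I .
\end{equation}
Put $\al_\ka(Q)=\|V_\ka\|_2^2$.

\begin{lem}\label{lem:gamma}
For $Q\in\cB_\ka$ we have $\|\ga_\ka\|_2\le C\ka^{-2}\al_\ka^{1/2}$ and
$$
Q+4\ka^3\ga_\ka=-\pa^2(4\ka^2-\pa^2)^{-1}Q+r,\qquad \|r\|_1+\ka^{-1/2}\|r\|_2\le C\al_\ka .
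$$
\end{lem}

\begin{proof}
The first bound follows from Lemma~\ref{lem:ric}(ii). Insert $V_\ka=(2\ka+\pa)^{-1}(Q-V_\ka^2)$ into the first term on the right of $(2\ka-\pa)\ga_\ka=-\ka^{-1}V_\ka-V_\ka\ga_\ka-\ga_\ka V_\ka$. This gives the formula with
$$
r=4\ka^2(4\ka^2-\pa^2)^{-1}V_\ka^2-4\ka^3(2\ka-\pa)^{-1}(V_\ka\ga_\ka+\ga_\ka V_\ka).
$$
It remains to apply the bounds for the convolution kernels.
\end{proof}

{\bf 2.3. Lax pairs.} Let $Q\in H^\iy$. Consider a Hermitian function $A$, equal to a scalar constant plus a function from $H^\iy$, and a skew-Hermitian function $E\in H^\iy$, such that
\begin{equation}\label{AE}
2E'=[Q,A].
\end{equation}
For such a pair define
$$
\cR_\la(A,E)=-\tfrac12A'''+\tfrac12(QA+AQ)'+\tfrac12(QA'+A'Q)+2\la^2A'+[E,Q].
$$

\begin{lem}\label{lem:lax}
Let $Q\in H^\iy\cap\cB_\la$ and $B=AM_\la-\frac12A'+E$. Then the derivative of $M_\la$ with respect to $Q$ in the direction $\cR_\la(A,E)$ equals $B'+[B,M_\la]$.
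\end{lem}

\begin{proof}
Write $M=M_\la$, $\tilde Q=Q+\la^2$ and $B_0=E-\frac12A'$. Using $M'=\tilde Q-M^2$, we find
\begin{align*}
\cL^+_\la(B'+[B,M])&=B''+2B'M+[B,\tilde Q]\\
&=(A''+2B_0'+[A,Q])M+A'\tilde Q+(A\tilde Q)'+B_0''+[B_0,Q].
\end{align*}
By \eqref{AE}, the coefficient of $M$ vanishes and the remaining terms add up to $\cR_\la(A,E)$. On the other hand, the derivative of $M$ in a direction $h$ is $(\cL_\la^+)^{-1}h$.
\end{proof}

Following \cite{KV19}, introduce the vector fields
$$
X_\ka(Q)=16\ka^5\ga_\ka'+4\ka^2Q' .
$$

\begin{lem}\label{lem:pairs}
Let $Q\in H^\iy\cap\cB_\ka$. Then $X=\cR_\la(2Q-4\la^2,0)$, and for $\la\ne\ka$
$$
X_\ka=\cR_\la\Bigl(4\ka^2-\frac{8\ka^5g_\ka}{\ka^2-\la^2},\ -\frac{4\ka^5[V_\ka,\ga_\ka]}{\ka^2-\la^2}\Bigr).
$$
\end{lem}

\begin{proof}
The first formula and the relation $Q'=\cR_\la(I,0)$ are immediate. Take $A=g_\ka$ and $E=\frac12[M_\ka,g_\ka]=\frac12[V_\ka,\ga_\ka]$. By \eqref{Mg}, this pair satisfies \eqref{AE}, and $AM_\ka-\frac12A'+E=\frac12I$. So Lemma~\ref{lem:lax} gives $\cR_\ka(A,E)=0$. Therefore $\cR_\la(A,E)=2(\la^2-\ka^2)\ga_\ka'$.
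\end{proof}

For the field $X$, Lemma~\ref{lem:lax} gives $B=(2Q-4\la^2)M_\la-Q'$. Substituting $Q=V'+2\la V+V^2$, where $V=V_\la$, we obtain
\begin{equation}\label{gardner}
B'+[B,M_\la]=-V'''+6\la(V^2)'+2(V^3)'+[V,[V,V']].
\end{equation}

{\bf 2.4. Conservation laws and commuting flows.} Gradients are taken with respect to $\langle f,h\rangle=\int\tr fh$.

\begin{lem}\label{lem:cons}
We have $\nabla\al_\ka=-2\ka\ga_\ka$. At every $Q\in H^\iy\cap\cB_\mu\cap\cB_\ka$, the derivatives of $\al_\mu$ along $X$ and $X_\ka$ vanish.
\end{lem}

\begin{proof}
The operators $\cL_\ka^\pm$ are adjoint to each other. So the derivative of $\al_\ka$ in a direction $h$ equals $2\langle V_\ka,(\cL_\ka^+)^{-1}h\rangle=-2\ka\langle\ga_\ka,h\rangle$. This formula and translation invariance show that $\al_\ka$ is constant along $X_\ka$.

In the other cases, differentiate the identity $\tr V_\mu^2=\tr Q-\tr V_\mu'-2\mu\tr V_\mu$ along the field. By Lemmas~\ref{lem:lax} and \ref{lem:pairs}, the derivative of $\tr V_\mu$ is $(\tr B)'$. Hence the derivative of $\tr V_\mu^2$ has the form $f'$ with $f\in H^\iy$, and its integral is zero.
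\end{proof}

From now on, $\cK\subset H^\iy$ denotes a set that is bounded in $H^{-1}$. We fix $\la\ge1$ such that $\|Q\|_{-1,\la}<c_0\sqrt\la/6$ on $\cK$, and assume that $\ka\ge\la$. By \eqref{equiv}, $\cK$ lies in the set
$$
\cO=\{Q\in H^\iy\cap\cB_\la\colon\|V_\la\|_2<c_0\sqrt\la/3\},
$$
and $\|Q\|_{-1,\la}<\frac23c_0\sqrt\la$ on $\cO$.

\begin{lem}\label{lem:flows}
The field $X_\ka$ generates a global flow $\Phi_\ka(t)$ on $\cO$, and
\begin{equation}\label{lip}
\|\Phi_\ka(t)Q_1-\Phi_\ka(t)Q_2\|_{H^{-1}}\le e^{C_\ka|t|}\|Q_1-Q_2\|_{H^{-1}} .
\end{equation}
The flow $\Phi$ preserves $\cO$ and commutes with $\Phi_\ka$. Let $\cK^*$ be the smallest set that contains $\cK$ and is invariant under all these flows. Then for $-1\le s<0$ and $\mu\ge\la$
\begin{equation}\label{apriori}
\sup_{Q\in\cK^*}\|Q\|_{s,\mu}\le C_s\sup_{Q\in\cK}\|Q\|_{s,\mu}.
\end{equation}
\end{lem}

\begin{proof}
The term $4\ka^2Q'$ generates translations, which commute with the map $Q\mapsto\ga_\ka'$. This map is Lipschitz in $H^{-1}$, so Picard's theorem gives a local flow satisfying \eqref{lip}. By Lemma~\ref{lem:ric}(iii), the $H^k$ norm of $\ga_\ka'$ is controlled by the $H^{k-1}$ norm of $Q$. By induction, solutions stay in $H^\iy$, and they depend smoothly on the data. Conservation of $\al_\la$ keeps the trajectories of $\Phi_\ka$ and $\Phi$ in $\cO$, so $\Phi_\ka$ is global.

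We have $X=\pa\nabla\mathcal H$ and $X_\ka=\pa\nabla\mathcal H_\ka$, where $\mathcal H_\ka=2\ka^2\int\tr Q^2-8\ka^4\al_\ka$. By Lemma~\ref{lem:cons}, $\langle\nabla\mathcal H_\ka,\pa\nabla\mathcal H\rangle=0$ on $\cO$. Differentiating this identity in $Q$ and using the symmetry of the Hessians, we get $dX_\ka[X]=dX[X_\ka]$. Therefore $X(\Phi_\ka(t)Q)$ and $d\Phi_\ka(t)[X(Q)]$ solve the same linearized equation with the same initial value. So they coincide, and $\Phi_\ka(t)$ takes solutions of \eqref{kdv} to solutions. By uniqueness, the flows commute.

For $s=-1$, \eqref{apriori} follows from \eqref{equiv} and the conservation of $\al_\mu$. For $-1<s<0$, the integral $\int_\mu^\iy\ka^{2s+1}(\xi^2+4\ka^2)^{-1}d\ka$ is comparable to $(\xi^2+4\mu^2)^s$. Hence $\|Q\|_{s,\mu}^2$ is comparable to the conserved quantity $\int_\mu^\iy\ka^{2s+1}\al_\ka\,d\ka$.
\end{proof}

Thus $\cK^*$ inherits from $\cK$ both boundedness and equicontinuity in $H^s$.

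\section{Approximation by the commuting flows}

By Lemma~\ref{lem:flows}, $\Psi_\ka(\tau)=\Phi_\ka(-\tau)\Phi(\tau)$ is the flow of $X-X_\ka$, and $\Phi(t)=\Psi_\ka(t)\Phi_\ka(t)$.

\begin{thm}\label{thm:diff}
Let $\cK$ be equicontinuous in $H^{-1}$ and let $T>0$. There are constant unitary matrices $W=W(\ka,\tau,Q)$ such that
$$
\lim_{\ka\to\iy}\ \sup_{Q\in\cK^*,\ |\tau|\le T}\|W^*(\Psi_\ka(\tau)Q)W-Q\|_{H^{-1}}=0 .
$$
One can take $W=I$ if $\Omega=\R$, and also if $\Omega=\T$ and $\cK$ is bounded and equicontinuous in $H^{-1/2}$.
\end{thm}

\begin{proof}
Let $\ka\ge2\la$, and let $Q(\tau)$ be a trajectory of $\Psi_\ka$ in $\cK^*$. Write $V$, $M$ for $V_\la$, $M_\la$ at time $\tau$, and $V_0$, $M_0$ for their values at $\tau=0$. In Steps 1--4 the constants depend only on $\la$ and $T$.

{\bf Step 1. The Lax evolution.} By Lemma~\ref{lem:pairs}, $X-X_\ka=\cR_\la(c+b,E)$, where
$$
c=\frac{4\la^4}{\ka^2-\la^2},\qquad b=2(Q+4\ka^3\ga_\ka)+\frac{8\ka^3\la^2}{\ka^2-\la^2}\,\ga_\ka,\qquad E=\frac{4\ka^5[V_\ka,\ga_\ka]}{\ka^2-\la^2}.
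$$
For $-1\le s<0$ we have $\|\pa^2(4\ka^2-\pa^2)^{-1}Q\|_{H^s}\le C\|Q\|_{s,\ka}$. So Lemma~\ref{lem:gamma} and equicontinuity give
$$
\eta:=c+\sup_{\cK^*}\|b\|_{H^{-1}}\to0,\qquad\ka\to\iy .
$$
We assume that $\eta\le1$. By Lemma~\ref{lem:lax},
$$
V_\tau=G'+[G,V],\qquad G=cV+bM-\tfrac12b'+E\in H^\iy .
$$
Define $Y(x,\tau)$ by $Y_\tau=GY$, $Y(x,0)=I$. Then $Y$ is invertible, and $Y^{\pm1}-I$ are continuous in $\tau$ with values in $H^\iy$. The function $\Delta=Y'-VY+YV_0$ satisfies $\Delta_\tau=G\Delta$ and vanishes at $\tau=0$. Hence
\begin{equation}\label{Yx}
Y'=VY-YV_0 .
\end{equation}

{\bf Step 2. The positive factor.} Put $Z=(Y^*Y)^{-1}$ and $F=Y^{-1}b\,(Y^*)^{-1}$. Then
$$
Z_\tau=-Y^{-1}(G+G^*)(Y^*)^{-1},\qquad G+G^*=2cV+bM+Mb-b' .
$$
Note that $E$ has dropped out. The products $bM$ and $Mb$ are not controlled by our norms, but they are absorbed into $F'$. Indeed, by \eqref{Yx},
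$$
F'=Y^{-1}(b'-Vb-bV)(Y^*)^{-1}+V_0F+FV_0 .
$$
Therefore $Z_\tau=F'-M_0F-FM_0-2cY^{-1}V(Y^*)^{-1}$. Since $M_0$ does not depend on $\tau$, integration gives
\begin{equation}\label{key}
Z-I=\cF'-M_0\cF-\cF M_0-e,\qquad \cF=\int_0^\tau F\,d\tau,\quad e=2c\int_0^\tau Y^{-1}V(Y^*)^{-1}d\tau .
\end{equation}

Suppose that between the times $0$ and $\tau$
\begin{equation}\label{boot}
\|Z-I\|_\iy\le\tfrac12,\qquad\|Z-I\|_2\le1 .
\end{equation}
Then $\|Y^{\pm1}\|_{op}\le2$. By \eqref{Yx}, the derivatives of $Y^{\pm1}$ and $Z$ are bounded in $L^2$. So multiplication by $Y^{-1}$ or its adjoint, on either side, is bounded on $H^1$ and, by duality, on $H^{-1}$. Consequently,
$$
\|\cF\|_{H^{-1}}+\|e\|_2\le C\eta .
$$
On the other hand, \eqref{key}, \eqref{boot} and Lemma~\ref{lem:ric}(ii) give $\|\cF\|_{H^1}\le C$. By \eqref{interp}, $\|\cF\|_2\le C\eta^{1/2}$ and $\|\cF\|_\iy\le C\eta^{1/4}$. Returning to \eqref{key}, we obtain $\|Z-I\|_{H^{-1}}\le C\eta^{1/4}$. Since $\|Z-I\|_{H^1}\le C$, another application of \eqref{interp} yields
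\begin{equation}\label{Zsmall}
\|Z-I\|_2\le C\eta^{1/8},\qquad\|Z-I\|_\iy\le C\eta^{1/16}.
\end{equation}
For large $\ka$ this improves \eqref{boot}. By continuity, \eqref{Zsmall} holds for all $|\tau|\le T$.

{\bf Step 3. The unitary factor.} Write $Y=U\Sigma$, where $\Sigma=Z^{-1/2}$ and $U$ is unitary. Expanding in powers of $Z-I$, we see that $\Sigma$ also satisfies \eqref{Zsmall} and that $\|\Sigma'\|_2\le C$. Since $V$ is Hermitian, \eqref{Yx} gives $Y^*Y'-(Y^*)'Y=[V_0,\Sigma^2]$, that is,
$$
2\Sigma U^*U'\Sigma=[V_0,\Sigma^2-I]-[\Sigma-I,\Sigma'] .
$$
Each term on the right is a product of two functions in $L^2$, one of which is small. Hence
\begin{equation}\label{Usmall}
\|U'\|_1\le C\eta^{1/8}.
\end{equation}
On the line $U\to I$ as $x\to-\iy$, and we put $W=I$. On the circle we put $W=U(0,\tau)$. In both cases
\begin{equation}\label{Ysmall}
\|W^*U-I\|_\iy+\|W^*Y-I\|_\iy\le C\eta^{1/16}.
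\end{equation}

{\bf Step 4. Return to the potential.} Let $\tilde V=W^*VW$. By \eqref{Yx} and \eqref{Ysmall}, the function $\tilde V-V_0$ differs from
$$
W^*Y'=\Sigma'+(W^*U-I)\Sigma'+W^*U'\Sigma
$$
by at most $C\eta^{1/16}$ in $L^2$. The three terms on the right are small in $H^{-1}$, $L^2$ and $L^1$ respectively. Thus $\|\tilde V-V_0\|_{H^{-1}}\le C\eta^{1/16}$.

Let $\mu\ge\la$. The equation $V=(2\la+\pa)^{-1}(Q-V^2)$ shows that the part of $V$ with frequencies $|\xi|>\mu$ has $L^2$ norm at most $C(\|Q\|_{-1,\mu}+\mu^{-1/2})$. The same holds for $V_0$. By the Riccati equation,
$$
\|W^*Q(\tau)W-Q(0)\|_{H^{-1}}\le C\|\tilde V-V_0\|_2\le C\Bigl(\mu\eta^{1/16}+\sup_{\cK^*}\|Q\|_{-1,\mu}+\mu^{-1/2}\Bigr).
$$
Let $\ka\to\iy$ and then $\mu\to\iy$. This proves the first assertion, with $W=I$ on the line.

{\bf Step 5. The circle at regularity $-1/2$.} Now let $\cK$ be bounded and equicontinuous in $H^{-1/2}(\T)$. Since $V^2$ is bounded in $L^1$, the Riccati equation shows that $V$ is bounded in $H^{1/4}\subset L^4$. Using the equation again, we get
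\begin{equation}\label{Vhalf}
\|V\|_{H^{1/2}}\le C .
\end{equation}
Multiplication by a function from $H^1$ is bounded on $H^{1/2}$. So $MY$ and, by \eqref{Yx}, $Y'$ are bounded in $H^{1/2}$. Consequently,
$$
\Bigl|\frac d{d\tau}\int_\T Y\,dx\Bigr|=\Bigl|\int_\T\bigl(cVY+bMY+\tfrac12bY'+EY\bigr)dx\Bigr|\le C\bigl(c+\|b\|_{H^{-1/2}}+\|E\|_1\bigr).
$$
By \eqref{equiv} and equicontinuity, $\ka\al_\ka\le C\|Q\|_{-1/2,\ka}^2\to0$ uniformly on $\cK^*$. Lemma~\ref{lem:gamma} now shows that $\|b\|_{H^{-1/2}}\to0$ and $\|E\|_1\le C\ka\al_\ka\to0$. Thus $\int_\T Y\,dx\to I$, and \eqref{Ysmall} gives $W\to I$ uniformly.
\end{proof}

\section{Local smoothing on the line}

The next lemma allows us to pass to the limit in the term $Q^2$. It is a matrix form of Kato's smoothing effect; compare \cite{Kat83,BK15,KV19}. Let $\Omega=\R$ and
$$
\varphi(x)=\frac1{\cosh x},\qquad \|f\|_\varphi^2=\int_{-T}^T\int_\R\varphi^2|f|^2\,dx\,dt .
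$$

\begin{lem}\label{lem:smooth}
Let $\cK$ be equicontinuous in $H^{-1}$ and let $Q(t)=\Phi(t)Q^0$. Then, uniformly in $Q^0\in\cK$, we have $\|Q\|_\varphi\le C$ and $\|Q-2\ka V_\ka\|_\varphi\to0$ as $\ka\to\iy$.
\end{lem}

\begin{proof}
Let $V=V_\ka$. By \eqref{gardner}, with $\ka$ in place of $\la$,
$$
\pa_t|V|^2=\bigl(-(|V|^2)''+3|V'|^2+3|V^2|^2+8\ka\tr V^3\bigr)' .
$$
Multiply by $\tanh x$ and integrate. For $y^2=\|V'\|_\varphi^2+\|V^2\|_\varphi^2$ we obtain
$$
3y^2\le C\al_\ka+8\ka\int_{-T}^T\int_\R\varphi^2|\tr V^3|\,dx\,dt .
$$
Take first $\ka=\la$. Since $8\la|\tr V^3|\le|V^2|^2+16\la^2|V|^2$, we get $y\le C$. The Riccati equation then gives $\|Q\|_\varphi\le C$.

For general $\ka$, the Riccati equation now implies $\ka\|V\|_\varphi\le C(1+y)$. Moreover,
$$
\int_\R\varphi^2|V|^3dx\le\|V\|_2\|\varphi V\|_2\|\varphi V\|_\iy\le C\al_\ka^{1/2}\|\varphi V\|_2^{3/2}\|\varphi V\|_{H^1}^{1/2}.
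$$
H\"older's inequality in $t$ gives $y^2\le C\al_\ka+C\al_\ka^{1/2}\ka^{-1/2}(1+y)^2$. Since $\al_\ka\to0$ uniformly, $y\to0$. It remains to note that $Q-2\ka V=V'+V^2$.
\end{proof}

\section{Well-posedness and its sharpness}

{\bf 5.1. Main theorem.} The unitary group $U(m)$ acts on $H^s$ by $Q\mapsto WQW^*$, and this action commutes with $\Phi$ and $\Phi_\ka$. The orbit space $H^s/U(m)$ is complete in the metric $\min_W\|WQ_1W^*-Q_2\|_{H^s}$.

\begin{thm}\label{thm:main}
Let $m\ge1$.

(a) The problem \eqref{kdv} is globally well-posed in $H^s(\R)$ for $-1\le s<0$. Its solutions belong to $L^2_{loc}(\R^2)$ and satisfy the equation in the sense of distributions.

(b) It is globally well-posed in $H^s(\T)$ for $-1/2\le s<0$.

(c) It is globally well-posed in $H^s(\T)/U(m)$ for $-1\le s<0$.
\end{thm}

\begin{proof}
Let $d$ be the metric of $H^{-1}$ in cases (a) and (b), and the metric of $H^{-1}/U(m)$ in case (c). Let $\cK\subset H^\iy$ be bounded and equicontinuous in $H^s$. Recall that $\Phi(t)=\Psi_\ka(t)\Phi_\ka(t)$ and $\Phi_\ka(t)\cK\subset\cK^*$. By Theorem~\ref{thm:diff} and \eqref{lip}, for $Q_1,Q_2\in\cK$,
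$$
\sup_{|t|\le T}d(\Phi(t)Q_1,\Phi(t)Q_2)\le e^{C_\ka T}d(Q_1,Q_2)+\varepsilon(\ka),
$$
where $\varepsilon(\ka)\to0$ as $\ka\to\iy$. So the solution map is uniformly continuous on $\cK$ with respect to $d$. The inequality
$$
\|f\|_{H^s}\le C\mu^{1+s}\|f\|_{H^{-1}}+C\|f\|_{s,\mu}
$$
and \eqref{apriori} show that the same is true with $H^s$ in place of $H^{-1}$.

A sequence of smooth data that converges in $H^s$, or in $H^s/U(m)$, forms such a set $\cK$. Hence the corresponding solutions converge uniformly for $|t|\le T$. Interlacing two sequences shows that the limit depends only on the limit of the data. This defines the extension, and a diagonal argument shows that it is continuous.

In case (a), let $Q_n$ be the approximating smooth solutions. For each fixed $\ka$, the functions $V_\ka(Q_n)$ converge in $C([-T,T];L^2)$ by Lemma~\ref{lem:ric}. By Lemma~\ref{lem:smooth}, $Q_n$ is then a Cauchy sequence in the norm $\|\cdot\|_\varphi$. So $Q_n^2$ converges in $L^1_{loc}(\R^2)$, and we can pass to the limit in \eqref{kdv}.
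\end{proof}

\begin{remark}
The exponent $-1$ in (a) and (c) is optimal. This follows by applying \cite{Mol11,Mol12} to scalar multiples of $I$.
\end{remark}

\begin{remark}
None of the constants in Lemmas~\ref{lem:ric} and \ref{lem:gamma}, in \eqref{lip} and \eqref{apriori}, in Steps 1--4 of Theorem~\ref{thm:diff}, or in Lemma~\ref{lem:smooth} depends on $m$. Approximating by finite matrices, we obtain (a) for functions with values in the self-adjoint Hilbert-Schmidt operators. Also, any real subspace of Hermitian matrices that is closed under squaring is preserved by \eqref{kdv}. So (a) and (b) hold for the Jordan KdV systems \cite{Svi91} associated with such subspaces.
\end{remark}

{\bf 5.2. Rotation of periodic solutions.} Let $\Omega=\T$. The mean value of $Q$ is conserved by \eqref{kdv}. For smooth $Q$ with zero mean, let $\pa^{-1}Q$ be its mean-zero primitive, and put
$$
J(Q)=\int_\T[Q,\pa^{-1}Q]\,dx .
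$$
This matrix is skew-Hermitian and traceless. It is conserved, since its time derivative equals $2\int_\T[Q,-Q''+3Q^2]\,dx=0$. The functional $J$ is not weakly continuous on $H^{-1/2}$, and the next theorem shows exactly how this affects the flow.

\begin{thm}\label{thm:defect}
Let $Q^0_n,Q^0\in H^\iy(\T)$ have zero mean. Suppose that $Q_n^0\to Q^0$ weakly in $H^{-1/2}$ and $J(Q_n^0)\to J_*$. Then for all $s<-1/2$ and $T>0$
$$
\Phi(t)Q_n^0\to W(t)\bigl(\Phi(t)Q^0\bigr)W(t)^*\quad\text{in }C([-T,T];H^s),\qquad W(t)=e^{\frac32tJ_*}e^{-\frac32tJ(Q^0)} .
$$
\end{thm}

\begin{proof}
Let $\cK$ consist of $Q^0$ and all $Q_n^0$. Put $Q_n=\Phi(t)Q_n^0$, and let $V_n$, $M_n$ be the corresponding functions $V_\la$, $M_\la$. By \eqref{apriori} and \eqref{Vhalf}, $Q_n$ is bounded in $H^{-1/2}$ and $V_n$ is bounded in $H^{1/2}$, uniformly in $t$. So it suffices to show that every subsequence has a further subsequence that converges to the stated limit in $C([-T,T];H^{-1})$.

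{\bf Step 1. Compactness.} By Lemmas~\ref{lem:lax} and \ref{lem:pairs}, the system
$$
\psi'=M_n\psi,\qquad\psi_t=B_n\psi,\qquad B_n=(2Q_n-4\la^2)M_n-Q_n',
$$
is compatible. Let $\psi_n(x,t)$, $x\in\R$, be its solution with $\psi_n(0,0)=I$. Using \eqref{Mg}, rewrite the second equation as
\begin{equation}\label{psit}
\pa_t\psi_n=\tfrac32j_n\psi_n+\bigl(\tfrac32(M_n^2)'+3M_n^3-7\la^2M_n\bigr)\psi_n-(Q_n\psi_n)',\qquad j_n=[V_n',V_n].
\end{equation}
Since $H^1$ multiplies $H^{1/2}$, the functions $j_n$ are bounded in $H^{-1}$.

By the first equation, $\psi_n(x,t)\psi_n(0,t)^{-1}$ and its inverse are bounded in $H^{3/2}_{loc}$. On a fixed small interval around $x=0$, this matrix is within $1/2$ of $I$. Take a test function $\chi\ge0$ with unit integral supported in that interval, and put $a_n(t)=\int\chi\psi_n\,dx$. Then $a_n(t)\psi_n(0,t)^{-1}$ and its inverse are bounded. By \eqref{psit}, $(\pa_ta_n)a_n^{-1}$ is bounded too, so Gronwall's inequality bounds $a_n^{\pm1}$ on $[-T,T]$. Thus $\psi_n^{\pm1}$ are bounded in $H^{3/2}_{loc}$, and $\pa_t\psi_n$ is bounded in $H^{-2}_{loc}$.

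By the Arzel\`a-Ascoli theorem, along a subsequence $\psi_n^{\pm1}\to\psi^{\pm1}$ in $C([-T,T];H^1_{loc})$. Hence $M_n\to M=\la+V$ in $C([-T,T];L^p)$ for $p=2$, and by interpolation for all $p<\iy$. It follows that $Q_n\to Q_\iy$ in $C([-T,T];H^{-1})$, where $Q_\iy=M'+M^2-\la^2$. By Theorem~\ref{thm:main}(c), $Q_\iy(t)$ is conjugate to $\Phi(t)Q^0$ for each $t$. In particular, $Q_\iy$ and $V$ are smooth in $x$, with bounds uniform in $t$. Passing to a further subsequence, we have
$$
j_n\to[V',V]+\Theta\quad\text{weakly-$*$ in }L^\iy([-T,T];H^{-1}),\qquad\Theta^*=-\Theta .
$$

{\bf Step 2. The limit equation.} We can pass to the limit in every term of \eqref{psit}. This gives $\psi_t=(B+\frac32\Theta)\psi$ with $B=(2Q_\iy-4\la^2)M-Q_\iy'$. Since $\psi$ is smooth in $x$, we may differentiate $M=\psi'\psi^{-1}$ in $t$ in the sense of distributions:
$$
M_t=B'+[B,M]+\tfrac32[\Theta,M]+\tfrac32\Theta' .
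$$
Here $\Theta'$ is skew-Hermitian, while $M_t$, $[\Theta,M]$ and, by \eqref{gardner}, $B'+[B,M]$ are Hermitian. Therefore $\Theta'=0$. Applying $\cL_\la^+$, we obtain
\begin{equation}\label{limeq}
\pa_tQ_\iy=X(Q_\iy)+\tfrac32[\Theta(t),Q_\iy].
\end{equation}

{\bf Step 3. Identification of $\Theta$.} For any smooth $Q\in\cB_\la$ with zero mean, the function $2\la V_\la+V_\la^2$ also has zero mean. Let $P$ be its mean-zero primitive. Then $Q=V_\la'+P'$ and $[P',V_\la]=0$, so
$$
J(Q)=\int_\T[V_\la',V_\la]\,dx+\int_\T[P',P]\,dx .
$$
The last integral is a continuous function of $V_\la\in L^2$. Apply this identity to $Q_n(t)$ and $Q_\iy(t)$, and use the conservation of $J(Q_n)$. Since $\Theta$ does not depend on $x$, we get $\Theta(t)=J_*-J(Q_\iy(t))$.

Define the unitary matrix $W(t)$ by $W_t=\frac32\Theta W$, $W(0)=I$. By \eqref{limeq}, $W^*Q_\iy W$ is a smooth solution of \eqref{kdv}, so it equals $\Phi(t)Q^0$. Hence $J(Q_\iy)=WJ(Q^0)W^*$, and $W_t=\frac32(J_*W-WJ(Q^0))$. Solving this equation gives the stated formula.
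\end{proof}

\begin{cor}\label{cor:ill}
Let $m\ge2$, $t\ne0$, $W\in U(m)$, and let $Q^0\in H^\iy(\T)$ have zero mean. There are smooth mean-zero data $Q_n^0$ such that
$$
Q_n^0\to Q^0,\qquad\Phi(t)Q_n^0\to W\bigl(\Phi(t)Q^0\bigr)W^*\qquad\text{in }H^s\text{ for all }s<-1/2 .
$$
In particular, unless $Q^0$ is scalar-valued, $\Phi(t)$ is discontinuous at $Q^0$ as a map from $H^s$, $s<-1/2$, to the space of distributions.
\end{cor}

\begin{proof}
We may assume that $\det W=1$. Since the exponential map of $SU(m)$ is onto, there is a traceless skew-Hermitian matrix $J_*$ with $e^{\frac32tJ_*}=We^{\frac32tJ(Q^0)}$.

Every traceless Hermitian matrix has the form $[\Lambda,\Lambda^*]$. Indeed, if it has eigenvalues $\nu_1\ge\dots\ge\nu_m$ and orthonormal eigenvectors $e_k$, take $\Lambda=\sum_{k<m}(\nu_1+\dots+\nu_k)^{1/2}e_ke_{k+1}^*$. So we can choose $\Lambda$ with $\frac i\pi[\Lambda,\Lambda^*]=J_*-J(Q^0)$. Put
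$$
Q_n^0=Q^0+\sqrt n\,\bigl(\Lambda e^{2\pi inx}+\Lambda^*e^{-2\pi inx}\bigr).
$$
These data converge to $Q^0$ weakly in $H^{-1/2}$, and $J(Q_n^0)\to J_*$. Theorem~\ref{thm:defect} gives the convergence of the solutions. Finally, if $Q^0$ is not scalar-valued, then by uniqueness neither is $\Phi(t)Q^0$. So some conjugation changes it.
\end{proof}

Thus the exponent $-1/2$ in Theorem~\ref{thm:main}(b) is optimal for $m\ge2$. Moreover, for $-1\le s<-1/2$ and smooth mean-zero data, the possible limits of solutions fill exactly the orbit given by Theorem~\ref{thm:main}(c).

\medskip
{\bf 5.3. Application to the inverse scattering method.} Let $\Omega=\R$ and
\begin{equation}\label{moment}
\int_\R(1+|x|)\,|Q^0(x)|\,dx<\iy .
\end{equation}
We recall the following facts from \cite[Sections 2 and 3]{Bon17}. Let $F_\pm(x,\rho)\sim e^{\pm i\rho x}$, $x\to\pm\iy$, be the Jost solutions of \eqref{SL}. The reflection matrix $S_+$ and the transmission matrix $D^{-1}$ satisfy
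\begin{equation}\label{scat}
F_+(x,\rho)S_+(\rho)+F_+(x,-\rho)=F_-(x,\rho)D(\rho)^{-1},\qquad\rho\in\R\setminus\{0\}.
\end{equation}
We have $S_+(-\rho)=S_+^*(\rho)$, $\|S_+(\rho)\|_{op}<1$ and $S_+\in L^2$. In the upper half-plane, $D^{-1}$ is bounded near zero and has finitely many poles $\rho_k=i\tau_k$, all simple. The weight matrices $N_k^+\ge0$ are defined by $F_-(x,\rho_k)\Res_{\rho=\rho_k}D^{-1}=iF_+(x,\rho_k)N_k^+$. Put
$$
\cM(y,t)=\frac1{2\pi}\int_\R S_+(\rho)e^{i\rho y+8i\rho^3t}d\rho+\sum_kN_k^+e^{-\tau_ky+8\tau_k^3t},
$$
and consider the Gelfand-Levitan-Marchenko equation
\begin{equation}\label{GLM}
K(x,y)+\cM(x+y,t)+\int_x^\iy K(x,z)\cM(z+y,t)\,dz=0,\qquad y>x .
\end{equation}
If $Q^0\in C_0^\iy$, then $\Phi(t)Q^0$ is a Schwartz function by weighted energy estimates \cite{Kat83}. Its scattering data are $S_+e^{8i\rho^3t}$, $\rho_k$ and $N_k^+e^{8\tau_k^3t}$ (see \cite{CD77,Gon01}), so $\Phi(t)Q^0=-2\frac d{dx}K(x,x)$. Since $L^1\subset H^{-1}$, Theorem~\ref{thm:main} allows us to extend this formula to the whole class \eqref{moment}.

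\begin{thm}\label{thm:ist}
Let $Q^0$ satisfy \eqref{moment}. For all real $x$ and $t$, equation \eqref{GLM} has a unique solution $K(x,\cdot)\in L^2(x,\iy)$. Define $K(x,x)\in L^2_{loc}$ by putting $y=x$ in \eqref{GLM}. Then the solution given by Theorem~\ref{thm:main}(a) equals $-2\frac d{dx}K(x,x)$ in the sense of distributions.
\end{thm}

\begin{proof}
We use a splitting of the reflection matrix of the kind employed for $m=1$ in \cite{GR15}; see also \cite{Ryb26}. Take $Q_n^0\in C_0^\iy$ converging to $Q^0$ in the norm \eqref{moment}, and mark the corresponding objects by the index $n$. Choose $a$ so large that $\|e^{-i\rho a}F_+(a,\rho)-I\|_{op}\le1/2$ for $\mathrm{Im}\,\rho\ge0$ and for all these potentials. By \eqref{scat}, $S_+=G_1+G_2$, where
$$
G_1=e^{-2i\rho a}-F_+(a,\rho)^{-1}F_+(a,-\rho),\qquad G_2=F_+(a,\rho)^{-1}F_-(a,\rho)D(\rho)^{-1}-e^{-2i\rho a}.
$$
The function $G_2$ is meromorphic in the upper half-plane, with residues $iN_k^+$. Let $R$ exceed the numbers $\tau_k$ of all our potentials by at least one. Let $\mathcal C$ be the real line with $[-R,R]$ replaced by the upper semicircle. The residue theorem gives
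$$
2\pi\cM(y,t)=\int_\R G_1e^{i\rho y+8i\rho^3t}d\rho+\int_{\mathcal C}G_2e^{i\rho y+8i\rho^3t}d\rho .
$$
The Volterra equations for the Jost solutions show that $(1+|\rho|)|G_{j,n}-G_j|\to0$ uniformly, on $\R$ for $j=1$ and on $\mathcal C$ for $j=2$.

Fix $t$ and $x_0$. Let $\Gamma$ be the operator $f\mapsto\int_{x_0}^\iy f(z)\cM(z+\cdot,t)\,dz$ on row vector functions in $L^2(x_0,\iy)$. We apply Plancherel's theorem on the real axis, and Carleson's embedding theorem for arc length on the semicircle. They show that $\Gamma_n\to\Gamma$ in norm and that $\cM_n(\cdot,t)\to\cM(\cdot,t)$ in $L^2(2x_0,\iy)$. The kernels of $\Gamma_n$ decay rapidly, so $\Gamma$ is compact. It is also self-adjoint. With $\tilde f(\rho)=\int_{x_0}^\iy f(z)e^{i\rho z}dz$, we have
$$
(f+\Gamma f,f)\ge\frac1{2\pi}\int_\R\bigl(1-\|S_+(\rho)\|_{op}\bigr)|\tilde f(\rho)|^2d\rho>0,\qquad f\ne0 .
$$
Hence $I+\Gamma$, and $I+\Gamma_n$ for large $n$, have a common positive lower bound.

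For $x\ge x_0$, the operator in \eqref{GLM} is the compression of $I+\Gamma$ to $L^2(x,\iy)$, so it has the same lower bound. Thus \eqref{GLM} is uniquely solvable, and $K_n(x,\cdot)\to K(x,\cdot)$ in $L^2(x,\iy)$ uniformly for $x\ge x_0$. By \eqref{GLM}, $K_n(x,x)\to K(x,x)$ in $L^2_{loc}$. On the other hand, $-2\frac d{dx}K_n(x,x)=\Phi(t)Q_n^0$ converges in $H^{-1}$ to the solution of Theorem~\ref{thm:main}(a).
\end{proof}

\end{document}
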